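\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psu}{\mathrm{PSU}}
\newcommand{\pgu}{\mathrm{PGU}}
\newcommand{\sz}{\mathrm{Sz}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PG}{PG}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Non-canonical Cameron-Liebler sets in 2-transitive groups}
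\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cameron-Liebler set in a permutation group is a subset whose indicator function lies in the span of the indicator functions of the cosets of point stabilizers. It is canonical if it is a disjoint union of such cosets. We classify the Cameron-Liebler sets of $\sz(q)$ and $\pgu(3,q)$ for all large $q$. They are all canonical in even characteristic, while in odd characteristic the only others come from a new construction based on two-graphs. Using this, we determine which $2$-transitive groups of large degree have a non-canonical Cameron-Liebler set, apart from the groups with socle $\psu(3,2^k)$, $k$ odd, that do not contain $\pgu(3,2^k)$. We also give a Cameron-Liebler set of fractional parameter in a $2$-transitive group.
\end{abstract}

\section{Introduction}

\subsection{Some background on Cameron-Liebler sets}

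Cameron and Liebler~\cite{CL} were led to the line classes that now carry their names by a question on orbits of collineation groups. These are the sets of lines of a projective space whose characteristic vector is a linear combination of point-pencils. The same definition can be made in any structure with a natural family of pencils, and the resulting objects are also called Boolean degree one functions~\cite{FI}. In each setting the first problem is to decide whether there are any examples besides the obvious ones. For subspaces of a vector space of large dimension over a fixed field, Ihringer~\cite{Ih} showed that there are none. Here we take up this problem for $2$-transitive groups.

\subsection{CL sets in 2-transitive groups}

Let $G\leq\sym(\Omega)$ be $2$-transitive of degree $n=|\Omega|\geq 3$. The \textsl{stars} of $G$ are the sets $G_{a\to b}=\{g\in G: ga=b\}$. We use the terminology of D'haeseleer, Meagher and Pantangi~\cite{DMP}.

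\begin{mydef}
A subset $L\subseteq G$ is a \textsl{Cameron-Liebler set}, or \textsl{CL set}, if its indicator function is a linear combination of indicator functions of stars. Its \textsl{parameter} is $n|L|/|G|$. It is \textsl{canonical} if it is a disjoint union of stars, and \textsl{proper non-canonical} if it is non-empty and contains no star.
\end{mydef}

The CL sets of parameter one are the maximum intersecting sets of $G$ \cite{DMP,MS,MST}. These have been classified in several families, see \cite{LPSX,Pa,Sp}. Far less is known when the parameter is unrestricted. The model result is the following.

\begin{thm}[Ellis, Friedgut and Pilpel \cite{EFP}]\label{sym}
Every CL set of $\sym(n)$ is canonical.
\end{thm}

In~\cite{DMP} this is extended to $\alt(n)$ for $n\geq5$, the CL sets of Frobenius groups are described, and non-canonical CL sets are constructed in affine groups and in $\psl(2,q)$, $q$ odd. The authors then ask which $2$-transitive groups have a proper non-canonical CL set of parameter greater than one \cite[Question 10.2]{DMP}. We answer this for large degree, with one family excepted.

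\begin{thm}\label{main}
There is a constant $n_0$ with the following property. Let $G$ be $2$-transitive of degree $n\geq n_0$. If its socle is $\psu(3,2^k)$ with $k$ odd, assume that $G\geq\pgu(3,2^k)$. Then the following are equivalent.
\begin{enumerate}
\item Every CL set of $G$ is canonical.
\item $G$ has no proper non-canonical CL set of parameter greater than one.
\item $G\geq\alt(n)$, or $G$ is $3$-transitive with socle $\psl(2,q)$, or the socle of $G$ is $\sz(q)$, or the socle of $G$ is $\psu(3,q)$ with $q$ even.
\end{enumerate}
\end{thm}

Most of the work lies in the next theorem, which classifies the CL sets of all parameters in the Suzuki and unitary groups. The \textsl{two-graph sets} in its statement are given by an explicit formula in Section~\ref{sec:two}. The same formula produces non-canonical CL sets in the Ree and symplectic groups.

\begin{thm}\label{class}
Let $q$ be sufficiently large.
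\begin{enumerate}
\item If $\sz(q)\leq G\leq\mathrm{Aut}(\sz(q))$, acting on $q^2+1$ points, then every CL set of $G$ is canonical.
\item Let $\pgu(3,q)\leq G\leq \mathrm{P\Gamma U}(3,q)$, acting on $q^3+1$ points. If $q$ is even, then every CL set of $G$ is canonical. If $q$ is odd, then the non-canonical CL sets of $G$ are precisely the two-graph sets, and their parameters are
\[
\frac{q^3+1}{2}\pm\frac{q(q-1)}{2}+j,\qquad j\in\{-1,0,1\}.
\]
\end{enumerate}
\end{thm}

We have not computed the thresholds in these theorems, and our estimates would make them very large. Along the way we answer the last part of \cite[Question 10.1]{DMP}, on $\pgl(2,q)$, in Corollary~\ref{pgl}, and \cite[Question 10.3]{DMP}, on fractional parameters, in Example~\ref{frac}.

In Section~\ref{sec:alg} we attach to a CL set a matrix of small norm that satisfies certain integrality conditions. Section~\ref{sec:two} contains the constructions. In Section~\ref{sec:curves} we view $\Omega$ as the set of rational points of the Hermitian or Suzuki curve. The integrality conditions then produce characters of the divisor class group, and the Riemann hypothesis for curves keeps these characters far from constant. In Section~\ref{sec:class} we deduce that the matrix is essentially integral outside a bounded number of rows and columns, and we determine these rows and columns. Theorem~\ref{main} is proved in Section~\ref{sec:all}, and we close with some questions.

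\section{Tools from Algebra}\label{sec:alg}

We write $e_a$ for the standard basis vectors of $\R^\Omega$ and $\one_S$ for the characteristic vector of $S$, with $\one=\one_\Omega$. For a vector or a matrix, $\|\cdot\|^2$ is the sum of the squares of the entries. Let
\[
A=\{t\in\Z^\Omega:\ip{t}{\one}=0\}.
\]
For a real $\Omega\times\Omega$ matrix $c$, put $f_c(g)=\sum_a c(a,ga)$, and denote row $a$ of $c$ by $c_a$.

\begin{lemma}\label{matrix}
Every real linear combination $f$ of stars can be written uniquely as $\mu+f_c$, where $\mu\in\R$ and $c$ has zero row and column sums. The function $f$ has mean $\mu$ and variance $\|c\|^2/(n-1)$, and its mean on $G_{a\to b}$ is $\mu+\frac{n}{n-1}c(a,b)$.
\end{lemma}
\begin{proof}
Adding a matrix of the form $\alpha(a)+\beta(b)$ to $c$ changes $f_c$ by a constant, which gives existence. For any matrix $c$, by $2$-transitivity, the mean of $f_c$ on $G_{a\to b}$ is
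\begin{equation}\label{starmean}
c(a,b)+\frac1{n-1}\sum_{a'\neq a,\ b'\neq b}c(a',b').
\end{equation}
If the row and column sums vanish, the last sum equals $c(a,b)$. This gives the mean on a star, and hence uniqueness. Multiplying \eqref{starmean} by $c(a,b)/n$ and summing over $(a,b)$ gives the variance.
\end{proof}

When $f$ is the indicator function of a CL set $L$, we call $c$ the \textsl{matrix of} $L$. It satisfies
\begin{equation}\label{norm}
\|c\|^2=(n-1)\mu(1-\mu)<n/4,\qquad |c(a,b)|\leq 1 .
\end{equation}
The intersection of $L$ with a $2$-transitive subgroup is a CL set with the same $\mu$ and $c$, and $L^{-1}$ is a CL set with matrix $c^T$.

Write $c\sim c'$ if $t^T(c-c')t'\in\Z$ for all $t,t'\in A$. Equivalently, $c-c'$ is the sum of an integer matrix and a matrix $\alpha(a)+\beta(b)$. The next proof is a quadratic version of the lifting argument in \cite[Section 6]{DMP}, which is attributed there to Filmus and Lindzey.

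\begin{lemma}\label{integral}
A CL set with matrix $c$ is canonical if and only if $c\sim0$.
\end{lemma}
\begin{proof}
A canonical set has indicator function $f_{c'}$ for a $01$-matrix $c'$, and $c\sim c'\sim0$. Conversely, let $c\sim0$ and regard $f=\mu+f_c$ as a function on $\sym(\Omega)$. It is constant modulo $1$, and so it is integer valued. Thus $f(f-1)\geq0$. By Lemma~\ref{matrix}, this function has the same mean on $\sym(\Omega)$ as on $G$, namely $0$. Hence $f$ defines a CL set of $\sym(\Omega)$, and Theorem~\ref{sym} applies.
\end{proof}

\begin{lemma}\label{tests}
Let $\infty\in\Omega$, and let $Z<U$ be normal subgroups of $G_\infty$. Assume that $U$ is regular on $\Omega\setminus\{\infty\}$, that $U/Z$ is abelian, and that $G_\infty$ permutes the non-trivial characters of $U/Z$ transitively. Let $T\subseteq A$ be the lattice spanned by the $G$-images of the vectors $\one_{Za}-\one_{Zb}$ with $a,b\neq\infty$. Then the matrix $c$ of a CL set satisfies
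\[
n\,t^Tct'\in\Z\quad(t,t'\in A),\qquad\qquad t^Tct'\in\Z\quad(t,t'\in T).
\]
\end{lemma}
\begin{proof}
Let $f$ be the indicator function, and let $g,h\in G$. The computation of \eqref{starmean} gives $\sum_{u\in U}f(guh^{-1})=(n-1)\mu+n\,c(h\infty,g\infty)$. This is an integer, which proves the first claim.

Fix $o\neq\infty$. For a non-trivial character $\psi$ of $U/Z$, let $v_\psi=\sum_{u\in U}\psi(u)e_{uo}$. Then
\[
\sum_{u\in U}\psi(u)f(guh^{-1})=\sum_{u,u'\in U}\psi(u)\,c(hu'o,\,guu'o)=(hv_{\bar\psi})^Tc\,(gv_\psi)
\]
is an algebraic integer. The group $G_{\infty,o}$ permutes the vectors $v_\psi$ transitively, so $(hv_{\psi'})^Tc\,(gv_\psi)$ is an algebraic integer for all non-trivial $\psi,\psi'$. By Fourier inversion, $|U/Z|(\one_{Za}-\one_{Zb})$ is a combination of the $v_\psi$ whose coefficients are algebraic integers. So $|U/Z|^2t^Tct'$ is an algebraic integer for $t,t'\in T$. Since $|U/Z|$ is coprime to $n$, the second claim follows from the first.
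\end{proof}

\begin{cor}\label{pgl}
In a $3$-transitive group of degree $q+1$ with socle $\psl(2,q)$, every CL set is canonical.
\end{cor}
\begin{proof}
Take for $U$ the group of translations, and $Z=1$. The group $G_\infty$ is transitive on the non-identity elements of $U$, and hence on its non-trivial characters. Here $T=A$, so Lemmas~\ref{tests} and~\ref{integral} apply.
\end{proof}

\section{CL sets from two-graphs and hyperovals}\label{sec:two}

Let $\sigma:\Omega\times\Omega\to\{\pm1\}$ satisfy $\sigma(p,p)=1$ for all $p$. Suppose that for each $g\in G$ there is a function $s_g:\Omega\to\{\pm1\}$ with
\begin{equation}\label{switch}
\sigma(gp,gp')=s_g(p)s_g(p')\sigma(p,p')\qquad\text{for all }p,p'\in\Omega.
\end{equation}
For symmetric $\sigma$, this says that $G$ preserves a \textsl{two-graph}. Choose points $a_1\neq a_2$ and $b_1\neq b_2$, and set
\[
\phi(p)=\sigma(b_1,b_2)\sigma(p,b_1)\sigma(p,b_2),\qquad \phi'(p)=\sigma(a_1,a_2)\sigma(a_1,p)\sigma(a_2,p).
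\]
For $\epsilon\in\{\pm1\}^4$, define
\begin{equation}\label{feps}
f^\epsilon(g)=\frac12+\frac14\Big(\epsilon_1\phi(ga_1)+\epsilon_2\phi(ga_2)+\epsilon_3\phi'(g^{-1}b_1)+\epsilon_4\phi'(g^{-1}b_2)\Big).
\end{equation}
Thus $f^\epsilon=\frac12+f_{c^\epsilon}$, where $4c^\epsilon=(\epsilon_1e_{a_1}+\epsilon_2e_{a_2})\phi^T+\phi'(\epsilon_3e_{b_1}+\epsilon_4e_{b_2})^T$.

\begin{thm}\label{construction}
If $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=-1$, then $f^\epsilon$ is the indicator function of a CL set $L^\epsilon$. This set is non-canonical unless $\phi$ is constant on $\Omega\setminus\{b_1,b_2\}$.
\end{thm}
\begin{proof}
By \eqref{switch},
\[
\phi(ga_1)\phi(ga_2)\phi'(g^{-1}b_1)\phi'(g^{-1}b_2)=\prod_{i,j}\sigma(ga_i,b_j)\sigma(a_i,g^{-1}b_j)=\prod_{i,j}s_g(a_i)s_g(g^{-1}b_j)=1.
\]
So the four signs added in \eqref{feps} have product $-1$, and their sum is $\pm2$. If $p,p'\notin\{b_1,b_2\}$ satisfy $\phi(p)\neq\phi(p')$, and $a\notin\{a_1,a_2\}$, then $(e_{a_1}-e_a)^Tc^\epsilon(e_p-e_{p'})=\pm\frac12$. Now use Lemma~\ref{integral}.
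\end{proof}

The construction applies to the following groups and their $2$-transitive subgroups.
\begin{enumerate}
\item $\mathrm{P\Sigma L}(2,q)$, $q$ odd, with $\sigma(p,p')$ the quadratic character of the determinant of fixed vectors representing $p\neq p'$. The examples in \cite[Section 7]{DMP} are also supported on two rows and two columns, and are the prototype of \eqref{feps}.
\item $\mathrm{P\Gamma U}(3,q)$, $q$ odd, with $\sigma(p,p')$ the quadratic character of $\F_{q^2}$ applied to the Hermitian product of such vectors.
\item The automorphism groups of the Ree groups ${}^2G_2(q)$, and $\mathrm{Sp}(2d,2)$ in both of its $2$-transitive actions.
\end{enumerate}
The two-graphs in (2) and (3), with their parameters and groups, are described by Taylor \cite{Ta1,Ta2}. In every case $\phi$ and $\phi'$ have sum $o(n)$ as $n\to\infty$. In case (2) both sums equal $2\pm q(q-1)$, with a sign depending only on $q$. By \eqref{starmean}, in all these families and for every $\epsilon$,
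\begin{equation}\label{density}
f^\epsilon\text{ has mean }\tfrac12+o(1)\text{ on }G,\text{ and mean }\tfrac12+c^\epsilon(a,b)+o(1)\text{ on }G_{a\to b}.
\end{equation}
Note that $|c^\epsilon(a,b)|\leq\frac14$ outside the four positions $(a_i,b_j)$.

Suppose now that $\sigma$ is symmetric and $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=-1$. Then $\phi(b_j)=\phi'(a_i)=1$, so $c^\epsilon(a_i,b_j)=(\epsilon_i+\epsilon_{2+j})/4$. Call $G_{a_i\to b_j}$ \textsl{special} if $\epsilon_i=\epsilon_{2+j}$. There are two special stars, and they are disjoint. On a special star the other two terms of \eqref{feps} cancel, so $f^\epsilon$ is constant there. Hence the following sets are CL sets.

\begin{mydef}
A \textsl{two-graph set} is the symmetric difference of a set $L^\epsilon$ with the union of zero, one or two of its special stars.
\end{mydef}

In case (2), if three of the signs are positive, then $L^\epsilon$ has parameter $\frac n2+1\pm\frac{q(q-1)}2$ and contains both special stars. Changing all the signs gives the complement. This yields the parameters listed in Theorem~\ref{class}.

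Our second construction uses two sets with only two intersection numbers, as in \cite[Section 9]{DMP}. Parity conditions of this kind were used by M\"uller and Nagy~\cite{MN} to rule out sharply transitive sets.

\begin{example}\label{frac}
Let $G=\psl(3,4)$ act on the $21$ points of $\PG(2,4)$. It has three orbits on hyperovals, and hyperovals $O,O'$ from different orbits meet in $1$ or $3$ points \cite[Section 6.6]{DM}. So $\frac12(|gO\cap O'|-1)$ is the indicator function of a CL set. The mean of $|gO\cap O'|$ is $36/21$, so the parameter is $15/2$.
\end{example}

\section{Tools from algebraic curves}\label{sec:curves}

In this section and the next, $G$ is $\pgu(3,q)$ or $\sz(q)$, and $q$ is sufficiently large. All asymptotic notation refers to $q\to\infty$. For $\sz(q)$ we put $r=\sqrt{2q}$. The set $\Omega$ is the set of $\F_Q$-points of the non-singular projective curve given in the table, and $G$ acts by automorphisms of this curve. In both cases $n=qQ+1$, and $m$ divides $n$.
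\[
\begin{array}{c|c|c|c|c|c}
G&\text{curve}&Q&\text{genus }\mathfrak g&m&h\\ \hline
\pgu(3,q)&y^q+y=x^{q+1}&q^2&q(q-1)/2&q+1&3\\
\sz(q)&y^q+y=x^{r/2}(x^q+x)&q&r(q-1)/2&q+r+1&4
\end{array}
\]
Let $P\subseteq A$ be the lattice of principal divisors supported on $\Omega$, and let $M=A/P$. For the Hermitian curve, this lattice is studied in~\cite{BFGM}. We need the following known facts; for the first three, see \cite[Chapter 12]{HKT} and \cite{HS}.
\begin{itemize}
\item[(F1)] The curve has no places of degree $j$ for $2\leq j<h$.
\item[(F2)] Let $\infty$ be the pole of $x$, let $U$ be the Sylow subgroup of $G_\infty$ of order $n-1$, and let $Z$ be its centre, of order $q$. The hypotheses of Lemma~\ref{tests} hold, since $G_\infty$ acts on $U/Z\cong\F_Q$ as $\F_Q^*$. For $b\neq\infty$, the function $x-x(b)$ has divisor $\one_{Zb}-qe_\infty$.
\item[(F3)] We have $mA\subseteq P$. The Weierstrass semigroup at a point of $\Omega$ is generated by integers in the interval $[q,m]$.
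\item[(F4)] For the Hermitian curve, $P$ is spanned by the divisors of the linear functions $\alpha x+\beta y+\gamma$ (Hiss~\cite{Hi}).
\item[(F5)] Let $G=\sz(q)$, and let $\ell$ be a prime dividing $n$. The module $\overline{\F}_\ell^{\,\Omega}$ is the projective cover of the trivial module, and the Brauer trees \cite{Bu} show that it is uniserial. Its composition factors, in order, are $1,D,1$ if $\ell\nmid m$, and $1,W,D,W^*,1$ if $\ell\mid m$. Here $W\not\cong W^*$ are the reductions of the two characters of degree $\mathfrak g$, and $Z$ has no non-zero fixed vector on either.
\end{itemize}
Let $U_a$ and $Z_a$ be the conjugates of $U$ and $Z$ that fix $a$. By (F2), we have $T\subseteq P$ and
\begin{equation}\label{orbit}
\sum_{z\in Z_a}e_{zb}-qe_a\in P\qquad\text{for all }a,b\in\Omega .
\end{equation}

\begin{lemma}\label{support}
If $t\in P$ has at most $q/(3(m-q))$ non-zero entries, then $t\in mA$.
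\end{lemma}
\begin{proof}
Suppose that $t$ has $s$ non-zero entries and that $m\nmid t(a)$. After passing to a multiple of $t$, we may assume that $\dist(t(a),m\Z)\geq m/3$. After adding an element of $mA$, we may also assume that all other entries lie in $[0,m)$. Then $N=-t(a)$ is a pole number at $a$, and $0<N<sm$. By (F3), $N$ is a sum of $j<sm/q$ integers from $[q,m]$. Therefore $m/3\leq jm-N\leq j(m-q)<sm(m-q)/q$, and so $s>q/(3(m-q))$.
\end{proof}

The bound in this lemma tends to infinity with $q$. In particular, $M$ has exponent exactly $m$.

\begin{lemma}\label{module}
We have $P=T$. The element $\sum_{u\in U}u$ annihilates $M$, the map $\Z G\to\End(M)$ is onto, and the submodules of $M$ are the groups $dM$ with $d\mid m$. For $G=\sz(q)$, the module $M$ has no composition factor in common with its dual $\mathrm{Hom}(M,\R/\Z)$.
\end{lemma}
\begin{proof}
Let $M'=A/T$. For $t\in A$ we have $\sum_{u\in U_a}ut=t(a)(ne_a-\one)$. Some $t\in T$ has $t(a)=1$, so $ne_a-\one\in T$. Hence both $n$ and $\sum_{u\in U_a}u$ annihilate $M'$. It follows that $U_a$ fixes no non-zero element of $M'$. We claim that $M'$ has exponent $m$, and that $M'/\ell M'$ is absolutely irreducible for each prime $\ell\mid m$.

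In the Hermitian case, (F4) says that $P$ is spanned by differences of line sections. These sections are the tangent sections $me_a$ and the secant sections $\one_{Z_ab}+e_a$. Two secant sections with a common point differ by an element of $T$, so all secant sections $B$ are congruent modulo $T$. The class of $me_a-B$ in $M'$ is then fixed by $U_a$, so it is zero. Thus $M'=M$ is a subgroup of the Jacobian, and $\dim M/\ell M\leq2\mathfrak g=q(q-1)$. The group $U$ acts non-trivially on each composition factor of $M\otimes\overline{\F}_\ell$. Such a factor has dimension at least $q(q-1)$ by the Landazuri--Seitz bound~\cite{LS}, which proves the claim.

In the Suzuki case, let $\ell\mid n$. The module $A\otimes\overline{\F}_\ell$ is the maximal submodule of the module in (F5). The image of $T$ spans a submodule containing $q-1$ independent $Z$-fixed vectors, so this submodule has $D$ as a composition factor. Hence $M'\otimes\overline{\F}_\ell$ is zero if $\ell\nmid m$, and is zero or $W$ if $\ell\mid m$. Since $\gcd(m,n/m)=1$ and $M'$ maps onto $M$, the claim follows.

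For $\ell\mid m$, each layer $\ell^iM'/\ell^{i+1}M'$ is now zero or isomorphic to $M'/\ell M'$. So the $\ell$-part of $M'$ is a direct sum of cyclic groups of equal order. By Burnside's theorem and Nakayama's lemma, $\Z G\to\End(M')$ is onto, and so every submodule has the form $dM'$ with $d\mid m$. This applies to $P/T$. As $M$ has exponent $m$, we get $d=m$ and $P=T$. The last statement holds because $W\not\cong W^*$.
\end{proof}

Let $P^*=\{k\in\R^\Omega:\ip tk\in\Z\text{ for all }t\in P\}$ and $A^*=\Z^\Omega+\R\one$, so that $P^*/A^*$ is the dual of $M$. Put $\ee(z)=\exp(2\pi iz)$ and $\delta=1/400$. The next lemma is the central estimate. Its proof applies Serre's method of explicit formulas~\cite{Se} to the $L$-function of a class group character.

\begin{lemma}\label{weil}
Every $k\in P^*\setminus A^*$ satisfies $\|k\|^2\geq\delta n$.
\end{lemma}
\begin{proof}
Let $S_j=\sum_a\ee(jk(a))$. Since $2\pi^2\|k\|^2\geq\sum_a(1-\cos2\pi k(a))\geq n-|S_1|$, it is enough to prove $|S_1|\leq0.95n$. To do this we may add a constant to $k$ and assume that $S_1\geq0$.

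The character $t\mapsto\ee(\ip tk)$ of $\Z^\Omega/P$ extends to a unitary character of the divisor class group, non-trivial on the classes of degree zero. By class field theory and Weil's theorem \cite[Chapter 9]{Ro}, its $L$-function is a polynomial of degree $2\mathfrak g-2$ with inverse roots $\sqrt Q\,\omega_i$, where $|\omega_i|=1$. Taking the logarithmic derivative of the Euler product and using (F1), we find $\sum_i\omega_i^j=-Q^{-j/2}S_j$ for $1\leq j<h$. Therefore
\[
0\leq\sum_i\big|1+\omega_i+\dots+\omega_i^{h-1}\big|^2=h(2\mathfrak g-2)-2(h-1)Q^{-1/2}S_1+O(n/Q).
\]
So $S_1\leq\frac h{h-1}\mathfrak g\sqrt Q+o(n)$. This bound is $(\frac34+o(1))n$ for the Hermitian curve and $(\frac{2\sqrt2}3+o(1))n$ for the Suzuki curve. Both constants are less than $0.95$.
\end{proof}

For the Hermitian curve we also need to know $P^*$ explicitly. Represent the points of $\Omega$ by the vectors $(1,x,y)$ and $\infty=(0,0,1)$, which are isotropic for the form $H(u,v)=u_2v_0^q+u_0v_2^q-u_1v_1^q$. Fix an isomorphism $\log:\F_{q^2}^*/\F_q^*\to\frac1m\Z/\Z$. Define a matrix $\kappa$ by $\kappa(p,b)=\log H(p,b)$ for $p\neq b$, and $\kappa(p,p)=0$.

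\begin{lemma}\label{pairing}
Let $G=\pgu(3,q)$. The formula $(t,t')=t^T\kappa t'$ defines a non-degenerate, antisymmetric, $G$-invariant pairing $M\times M\to\R/\Z$.
\end{lemma}
\begin{proof}
We have $\log\lambda^q=-\log\lambda$, so $\kappa$ is antisymmetric. A unitary matrix permutes our representatives up to scalars, so $\kappa(gp,gb)=\kappa(p,b)+l_g(p)-l_g(b)$ for some function $l_g$. Hence the pairing is $G$-invariant on $A$.

Let $p$ run over a $Z$-orbit of affine points. If $b\neq\infty$, then $H(p,b)$ runs over the roots of $X^q+X-\gamma$ for some $\gamma\in\F_q$, and the non-zero roots have product in $\F_q^*$. If $b=\infty$, then $H(p,b)=1$. In both cases $\sum_p\kappa(p,b)=0$. So the pairing vanishes on $T=P$ and descends to $M$. Its radical is $dM$ for some $d\mid m$. For $o=(1,0,0)$ and $p=(1,x,y)\neq o$ we have $(e_p-e_\infty,e_o-e_\infty)=\log y$, and every $y\in\F_{q^2}^*$ occurs. So $d=m$.
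\end{proof}

\begin{lemma}\label{spread}
Let $G=\pgu(3,q)$. Let $t\in A$ have $O(1)$ non-zero entries, and let $d$ be its order in $M$. If $\theta\in\R$ and $k\in\R^\Omega$ satisfy $k\equiv\theta\one+\kappa t\pmod 1$, then $\|k\|^2\geq\frac{1}{12}(1-d^{-2})n-o(n)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{charsum}
\sum_{p\in\Omega}\ee\big((\kappa t)(p)\big)=O(q^{5/2})\qquad\text{if }t\notin mA.
\end{equation}
By $G$-invariance we may assume that all points $b=(1,x_b,y_b)$ in the support of $t$ are affine. Choose $\iota\neq0$ with $\iota^q=-\iota$. The points $p$ with a given coordinate $x$ have $y=y_0+\iota\tau$ with $\tau\in\F_q$. For these, $H(p,b)=\iota(\tau-\zeta_b)$, where $\zeta_b=(xx_b^q-y_b^q-y_0)/\iota$. If $b\neq b'$, then $\zeta_b=\zeta_{b'}$ for at most one $x$. For any $b,b'$, the equation $\zeta_b=\zeta_{b'}^q$ reads
\[
xx_b^q-y_b^q=x^{q+1}-x^qx_{b'}+y_{b'},
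\]
which has at most $q+1$ solutions. So, for all but $O(q)$ values of $x$, the $\zeta_b$ have distinct minimal polynomials of degree two over $\F_q$. For such $x$, the map $F\mapsto\ee(\sum_bt(b)\log F(\zeta_b))$ is a Dirichlet character of $\F_q[X]$ with modulus of bounded degree. It is non-trivial by the Chinese remainder theorem. By Weil's theorem, its sum over the polynomials $X-\tau$ is $O(\sqrt q)$. Summing over $x$ gives \eqref{charsum}.

By Lemma~\ref{support}, $jt\in mA$ if and only if $d\mid j$. The function $\dist(z,\Z)^2$ has an absolutely convergent Fourier series. Applying \eqref{charsum} to $jt$ for all $j$ not divisible by $d$, we obtain
\[
\frac1n\sum_p\dist(k(p),\Z)^2=\frac1d\sum_{i=1}^{d}\dist(\theta+i/d,\Z)^2+o(1).
\]
The main term is the mean square of an arithmetic progression with $d$ terms and difference $1/d$. It is at least the variance of this progression, which is $(1-d^{-2})/12$.
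\end{proof}

\section{CL sets in $\sz(q)$ and $\pgu(3,q)$}\label{sec:class}

We keep the notation of Section~\ref{sec:curves}. The main step towards Theorem~\ref{class} is the following.

\begin{prop}\label{decode}
Let $c$ be the matrix of a CL set of $G$. There are sets $R,S\subseteq\Omega$ of size $O(1)$, and vectors $k_a,k'_b\in P^*\setminus A^*$, such that
\[
c\sim\sum_{a\in R}e_ak_a^T+\sum_{b\in S}k'_be_b^T .
\]
\end{prop}

Its proof needs three lemmas and one more piece of notation. A \textsl{block} is a vector $B=\one_{Z_ab}+(m-q)e_a$ with $a\neq b$. The group $G$ is transitive on blocks. By \eqref{orbit}, (F3) and Lemma~\ref{module}, the differences of blocks span $P$.

For $\pgu(3,q)$, the blocks are those of the Hermitian unital, a $2$-$(q^3+1,q+1,1)$ design. O'Nan~\cite{ON} proved that it has no four blocks meeting pairwise in six distinct points. For $\sz(q)$, we have $B=\one_C+re_a$ with $C=Z_ab\cup\{a\}$, and we call $a$ the \textsl{base point} of $B$. Every point is the base point of $q$ blocks. The sets $C$ run once through the circles of the Suzuki--Tits inversive plane, a $3$-$(q^2+1,q+1,1)$ design~\cite{Lu}.

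\subsection{Sums over blocks}

\begin{lemma}\label{sample}
Let $v\in\R^\Omega$, and let $B$ be a uniformly random block.
\begin{enumerate}
\item The variable $\ip Bv$ has mean $m\ip\one v/n$ and variance $O(\|v\|^2/q)$. If it is non-zero with probability $\beta\leq\frac12$, then the square of its mean is $O(\beta\|v\|^2/q)$, and $\sum_B\ip Bv^2=O(q^2\|v\|^2)$.
\item Let $\ip\one v=0$ and $a\in\Omega$. Conditioned on $B(a)=1$, the variable $\ip Bv-v(a)$ has mean $O(|v(a)|/q)$ and mean square $O(\|v\|^2/q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By $2$-transitivity, $\sum_BBB^T$ acts on $\one^\perp$ as a scalar. Taking traces shows that this scalar is $q^2-1$ in the unitary case and $(3+o(1))q^2$ in the Suzuki case. So the sum of the squared deviations of $\ip Bv$ from its mean is $O(q^2\|v\|^2)$, and there are at least $q^3$ blocks. By the Cauchy--Schwarz inequality, the square of the mean is at most $\beta$ times the mean square. The mean square is therefore at most twice the variance.

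(2) The conditional mean of $B(p)$ is $(m-1)/(n-1)=O(1/q)$ for every $p\neq a$, which gives the mean. There are $q^2$ blocks with $B(a)=1$. In the unital they partition $\Omega\setminus\{a\}$ into sets of size $q$, and the Cauchy--Schwarz inequality gives the mean square. In the inversive plane the circles through $a$ form an affine plane of order $q$, so
\[
\sum_{C\ni a}\ip{\one_C-e_a}{v}^2=q\sum_{p\neq a}v(p)^2+v(a)^2\leq q\|v\|^2.
\]
The base points of our $q^2$ blocks are distinct, so the terms $rv(p)$ that they contribute have sum of squares at most $2q\|v\|^2$.
\end{proof}

\begin{lemma}\label{round}
If a random variable with mean $\nu$ and variance $s^2$ is an integer with probability at least $1-\beta$, then $\dist(\nu,\Z)\leq\beta+4s^2$.
\end{lemma}
\begin{proof}
Put $\rho=\beta+4s^2$; we may assume $\rho\leq\frac12$. Let $j$ be an integer nearest to $\nu$. By Chebyshev's inequality, the variable differs from $j$ with probability at most $\rho$. Its deviation from $\nu$ has mean zero, so the Cauchy--Schwarz inequality gives $(1-\rho)|\nu-j|\leq s\sqrt\rho\leq\rho/2$.
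\end{proof}

From now on $\eta=1/25$.

\begin{lemma}\label{flat}
Let $v\in\R^\Omega$ satisfy $\max_a|v(a)|=O(q^{\eta-1})$, $\|v\|^2=O(q^\eta)$ and $3mv\in A^*$. Let $E$ be the set of blocks with $\ip Bv\neq0$, and assume that $E$ contains a proportion $o(1)$ of all blocks. Then $q^2\|v\|^2=O(q^{-2\eta}|E|)$.
\end{lemma}
\begin{proof}
\textbf{Case 1: $G=\sz(q)$.} By Lemma~\ref{sample}(1), $\ip\one v^2=o(q)\|v\|^2$. The parameters of the inversive plane then give
\[
\sum_C\ip{\one_C}v^2=(q^2-1)\|v\|^2+(q+1)\ip\one v^2=(1+o(1))q^2\|v\|^2.
\]
If the block $\one_C+re_a$ is not in $E$, then $\ip{\one_C}v^2=2q\,v(a)^2$. So the left-hand side is at least $2q^2\|v\|^2-2q|E|\max_av(a)^2$. It follows that $q^2\|v\|^2=O(q^{2\eta-1}|E|)$.

\textbf{Case 2: $G=\pgu(3,q)$.} Let $\theta$ be an entry of $v$ of least absolute value, and let $\Delta=\{a:v(a)\neq\theta\}$. Then $|\theta|\leq\|v\|/\sqrt n$, and $|v(a)|\geq1/(6m)$ on $\Delta$. So
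\[
|\Delta|=O(q^2\|v\|^2)=O(q^{2+\eta}).
\]
Call a block \textsl{rich} if it contains at least $q^{1-2\eta}$ points of $\Delta$. We have $|\ip Bv|=O(q^\eta)$ for all blocks, and $|\ip Bv|=O(q^{-\eta})$ for those that are not rich. We claim that there are at most $q^{-3\eta}|\Delta|$ rich blocks. Granting this,
\[
(q^2-1)\|v\|^2\leq\sum_B\ip Bv^2=O(q^{-2\eta}|E|)+O(q^{-\eta}q^2\|v\|^2),
\]
and the lemma follows.

Suppose that the claim fails, and take $N=\lceil q^{-3\eta}|\Delta|\rceil=O(q^{2-2\eta})$ rich blocks. They have at least $q^{1-2\eta}N$ incidences with $\Delta$. Repeatedly discard a block with fewer than $\frac13q^{1-2\eta}$ remaining points, or a point of $\Delta$ on fewer than $\frac13q^{1-5\eta}$ remaining blocks. At most $\frac23q^{1-2\eta}N$ incidences are lost, so a non-empty configuration remains. We work inside it, and write $\gg$ for an inequality up to a positive constant factor.

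Fix a block $B$. For a point $p\notin B$, let $n_p$ be the number of blocks joining $p$ to a point of $B$. Then $\sum n_p\gg q^{3-9\eta}$, and by the Cauchy--Schwarz inequality $\sum n_p(n_p-1)\gg q^{4-19\eta}$. This sum counts the pairs $(B',B'')$ that form a triangle with $B$. So some $B'$ has $\gg q^{2-17\eta}$ such partners $B''$. By O'Nan's theorem, no two of these partners meet outside $B\cup B'$. Hence $|\Delta|\gg q^{3-19\eta}$, which contradicts $|\Delta|=O(q^{2+\eta})$.
\end{proof}

\subsection{Reduction to a bounded number of rows and columns}

\begin{proof}[Proof of Proposition~\ref{decode}]
By Lemmas~\ref{tests} and~\ref{module}, $t^Tc\in P^*$ for all $t\in P$. Since $mA\subseteq P$, we have $m^2c\sim0$. Also $nc\sim0$, and $\gcd(n,m^2)$ divides $3m$, so $3mc\sim0$.

\textbf{Step 1: removing the large rows.} Apply Lemma~\ref{sample} to the columns of $c$, and use \eqref{norm}. We find a block $B_0$ with $\|B_0^Tc\|^2=O(n/q)$ and, for each $a$, a block $B$ with $\|B^Tc-c_a\|^2=O(n/q)$. Then $k_a=(B-B_0)^Tc$ lies in $P^*$, has sum zero, and satisfies $\|c_a-k_a\|^2=O(n/q)$.

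Let $R$ be the set of $a$ with $\|c_a\|^2>\delta n/100$, so that $|R|=O(1)$. For $a\in R$, replace the row $c_a$ by $c_a-k_a$. Then subtract from every row the average row, which has norm $O(n^{-1/2})$. The resulting matrix $c'$ has zero row and column sums, and
\[
\|c'\|^2\leq n/4,\qquad\|c'_a\|\leq\tfrac15\sqrt{\delta n}\ \ (a\in\Omega),\qquad3mc'\sim0,\qquad t^Tc'\in P^*\ \ (t\in P).
\]

\textbf{Step 2: bad blocks are rare.} Fix a block $B_1$ with $\|B_1^Tc'\|^2=O(n/q)$. Call a block $B$ \textsl{bad} if $(B-B_1)^Tc'\notin A^*$, and let $N$ be the number of bad blocks. If $B$ is bad, then by Lemma~\ref{weil} the vectors $B^Tc'$ and $B^Tc'-c'_a$ have norm at least $\frac12\sqrt{\delta n}$, for every $a$. By Lemma~\ref{sample} and Markov's inequality, a random block is bad with probability $O(1/q)$. The same holds after conditioning on $B(a)=1$, for any $a$.

\textbf{Step 3: most columns are almost integral.} Let $b_0$ index a column of $c'$ of least norm, and put $w_b=c'(e_b-e_{b_0})$. The columns of $c'$ sum to zero, so $\sum_b\|w_b\|^2\leq n/2$. Call $b$ \textsl{typical} if $\|w_b\|^2\leq q^\eta$. All but $o(n)$ points are typical.

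Fix a typical $b$, and choose $\tau\in[-\frac12,\frac12]$ with $\tau\equiv\ip{B_1}{w_b}\pmod1$. Then $\ip B{w_b}-\tau$ is an integer unless $B$ is bad. Lemmas~\ref{sample} and~\ref{round} give $\tau=O(q^{\eta-1})$. Applied again, conditioned on $B(a)=1$, they give
\[
\dist(w_b(a),\Z)=O(q^{\eta-1})\qquad\text{for every }a\in\Omega .
\]
Let $z_b$ be the integer vector nearest to $w_b$, and let $v_b=w_b-z_b-\frac\tau m\one$. Then $v_b$ has the first three properties required in Lemma~\ref{flat}, and
\begin{equation}\label{cong}
\ip B{v_b}\equiv\ip{B-B_1}{w_b}\pmod 1\qquad\text{for every block }B.
\end{equation}
So a block in $E_b=\{B:\ip B{v_b}\neq0\}$ is either bad or has $|\ip B{v_b}|\geq1$. The vector $z_b$ has $O(q^\eta)$ non-zero entries. Thus, with probability $1-o(1)$, a block satisfies $\ip B{z_b}=0$ and $|\ip B{w_b}|<\frac12$, and hence $|\ip B{v_b}|<1$. It follows that $E_b$ contains a proportion $o(1)$ of the blocks. By Lemma~\ref{sample}(1), we now have $\sum_B\ip B{v_b}^2=O(q^2\|v_b\|^2)$, and so $|E_b|\leq N+O(q^2\|v_b\|^2)$. Substituting this in Lemma~\ref{flat} gives $q^2\|v_b\|^2=O(q^{-2\eta}N)$. Therefore
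\begin{equation}\label{small}
\sum_B\ip B{v_b}^2=O(q^{-2\eta}N).
\end{equation}

\textbf{Step 4: there are no bad blocks.} Let $B$ be bad, so that the vector $(\ip{B-B_1}{w_b})_{b\in\Omega}$ lies in $P^*\setminus A^*$. By \eqref{cong}, we can add an integer vector to it so that its typical entries become $\ip B{v_b}$ and its other entries lie in $[-\frac12,\frac12]$. Lemma~\ref{weil} then gives $\sum_{b\text{ typical}}\ip B{v_b}^2\geq\delta n/2$. Summing over the bad blocks and using \eqref{small}, we get $\delta nN/2=O(q^{-2\eta}nN)$. Hence $N=0$.

The differences of blocks span $P$, so every $w_b$ lies in $P^*$. By Lemma~\ref{weil}, the set $S=\{b:w_b\notin A^*\}$ has at most $1/(2\delta)$ elements. We have $c'\sim\sum_{b\in S}w_be_b^T$ and $c\sim c'+\sum_{a\in R}e_ak_a^T$. Finally, remove from $R$ those $a$ with $k_a\in A^*$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{class}]
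A CL set is determined by $\mu$ and $c$, and these do not change on restriction to a $2$-transitive subgroup. So we may assume that $G$ is $\sz(q)$ or $\pgu(3,q)$. The two-graph sets and their parameters were treated in Section~\ref{sec:two}. Let $L$ be a non-canonical CL set with indicator function $f$ and matrix $c$, and apply Proposition~\ref{decode}. By Lemma~\ref{integral}, $R\cup S\neq\emptyset$. Passing to $L^{-1}$ interchanges the roles of $R$ and $S$.

Since $f$ is integer valued,
\[
\sum_{a\in R}k_a(ga)+\sum_{b\in S}k'_b(g^{-1}b)
\]
is constant modulo $1$. Summing over a coset $g_0Z$ and using \eqref{orbit}, we see that $q\sum_ak_a(g_0\infty)$ does not depend on $g_0$ modulo $1$. As $mP^*\subseteq A^*$ and $\gcd(q,m)=1$, it follows that $\sum_ak_a\in A^*$. By symmetry, $\sum_bk'_b\in A^*$.

Choose $o\notin R\cup S$, and write $[p]$ for the class of $e_p-e_o$ in $M$. Define $F_1,F_2:G\to\R/\Z$ by
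\[
F_1(g)=\sum_{a\in R}\ip{g[a]}{k_a},\qquad F_2(g)=\sum_{b\in S}\ip{g^{-1}[b]}{k'_b}.
\]
By the previous paragraph, $F_1+F_2$ is constant. The constant is annihilated by $m$. Summing over $U$ shows that it is also annihilated by $n-1$. Hence
\begin{equation}\label{F}
F_1+F_2=0.
\end{equation}
By Lemma~\ref{support}, the classes $[a]$ with $a\in R$ are independent over $\Z/m\Z$. This ring is self-injective, so there are homomorphisms $\lambda_a:M\to\Z/m\Z$ with $\lambda_a([a])=1$ and $\lambda_a([a'])=0$ for the other $a'\in R$.

\textbf{Case 1: $G=\sz(q)$.} Let $G$ act on functions by left translation. Then $F_1$ lies in a homomorphic image of $\mathrm{Hom}(M,\R/\Z)^{R}$, and $F_2$ lies in a homomorphic image of $M^{S}$. By Lemma~\ref{module} these modules have no common composition factor, so \eqref{F} forces $F_1=0$. By linearity and the same lemma, we may replace $g$ in $F_1(g)=0$ by any endomorphism of $M$. The endomorphism $\lambda_a(\cdot)s$ gives $\ip s{k_a}=0$ in $\R/\Z$ for all $s\in M$, that is, $k_a\in A^*$. So $R=\emptyset$. By symmetry $S=\emptyset$, a contradiction.

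\textbf{Case 2: $G=\pgu(3,q)$.} By Lemma~\ref{pairing}, there are non-zero $s_a,s'_b\in M$ with $\ip\cdot{k_a}=(\cdot,s_a)$ and $\ip\cdot{k'_b}=(\cdot,s'_b)$. Equation \eqref{F} becomes
\[
\sum_{a\in R}(g[a],s_a)=\sum_{b\in S}(gs'_b,[b]).
\]
Again we may replace $g$ by $\lambda_a(\cdot)s$, and we find that $s_a=\sum_{b\in S}\lambda_a(s'_b)[b]$. So $s_a$ is represented by a vector supported on $S\cup\{o\}$. Comparing two choices of $o$, Lemma~\ref{support} shows that the coefficient of $e_o$ is divisible by $m$. Thus $s_a$ is represented by some $t_a\in A$ supported on $S$, and $k_a\equiv\kappa t_a\pmod 1$ up to a constant vector. By symmetry, each $s'_b$ is represented by an element of $A$ supported on $R$. Since $R\cup S\neq\emptyset$, it follows that $|R|,|S|\geq2$.

Choose $a'\notin R$ with $\|c_{a'}\|\leq1$. For $a\in R$, the vector $c_a-c_{a'}-k_a$ is constant modulo $1$ outside $S$. If $s_a$ has order $d$, then Lemma~\ref{spread} gives
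\[
\sum_{b\notin S}c(a,b)^2\geq\tfrac1{12}(1-d^{-2})n-o(n).
\]
The corresponding bound holds for the columns in $S$. The coefficient of $n$ is $\frac1{16}$ if $d=2$, and at least $\frac2{27}$ otherwise. Comparing with \eqref{norm}, we conclude that $R=\{a_1,a_2\}$ and $S=\{b_1,b_2\}$, and that all four orders equal $2$. In particular $m$ is even, so $q$ is odd. Moreover, each of these four rows and columns has squared norm $n/16+o(n)$, and the rest of $c$ has squared norm $o(n)$.

We can now identify $L$. We have $t_a\equiv\frac m2(e_{b_1}-e_{b_2})\pmod m$, and $\ee(\frac m2\kappa(p,b))=\sigma(p,b)$. So, up to constants, $k_a\equiv\phi/4$ and $k'_b\equiv\phi'/4\pmod 1$, in the notation of Section~\ref{sec:two}. Hence $c\sim c^\epsilon$ for every $\epsilon$. Choose the sign $\epsilon_1$ and $\theta\in[-\frac14,\frac14]$ so that
\[
c(a_1,b)-c(a',b)=\theta+\tfrac14\epsilon_1\phi(b)+j_b,\qquad j_b\in\Z,\quad b\notin S.
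\]
These numbers have mean square $\frac1{16}+o(1)$. Setting the $j_b$ to zero does not increase any of the squares, and gives mean square $\theta^2+\frac1{16}+o(1)$. So $\theta=o(1)$. Each $j_b$ then raises its square by at least $j_b^2/3$, so $\sum j_b^2=o(n)$. Choosing the other three signs in the same way, we obtain $\|c-c^\epsilon\|^2=o(n)$.

For a pair $(p,p')$, define $J(a,b)=(e_a-e_p)^T(c-c^\epsilon)(e_b-e_{p'})$. This is an integer matrix. The average of $\|J\|^2$ over all pairs is at most $16\|c-c^\epsilon\|^2$, so we can choose the pair so that $J$ has $o(n)$ non-zero entries. Then $f=f^\epsilon+\gamma+f_J$ for a constant $\gamma$. By $2$-transitivity, $f_J=0$ on a proportion $1-o(1)$ of $G$, and $f_J=J(a,b)$ on a proportion $1-o(1)$ of each star $G_{a\to b}$.

By \eqref{density} and Lemma~\ref{matrix}, $f^\epsilon$ has mean $\frac12+o(1)$ and variance $\frac14+o(1)$. Suppose that $\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1$. By the proof of Theorem~\ref{construction}, $f^\epsilon-\frac12$ then has values in $\{0,\pm1\}$. Each of $\pm1$ occurs with probability $\frac18+o(1)$, so $f$ takes two values that differ by $2$, which is impossible. So the product of the signs is $-1$. Then $f^\epsilon$ takes each of the values $0$ and $1$ with probability $\frac12+o(1)$, and hence $\gamma=0$.

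Finally, let $J(a,b)\neq0$. On a proportion $1-o(1)$ of $G_{a\to b}$, both $f^\epsilon$ and $f^\epsilon+J(a,b)$ lie in $\{0,1\}$, so $f^\epsilon$ is constant there. By \eqref{density}, this star is special, and adding $J(a,b)$ exchanges the values $0$ and $1$ on it. So $L$ is a two-graph set.
\end{proof}

\section{CL sets in 2-transitive groups of large degree}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (3) implies (1) by Theorem~\ref{sym}, its analogue for $\alt(n)$ \cite[Theorem 6.3]{DMP}, Corollary~\ref{pgl} and Theorem~\ref{class}. Here we use that $\psu(3,2^k)=\pgu(3,2^k)$ for even $k$. Clearly (1) implies (2).

Suppose that (3) fails. A group with socle $\psl(2,q)$ that is not $3$-transitive has $q$ odd and lies in $\mathrm{P\Sigma L}(2,q)$. So, by the classification of the finite $2$-transitive groups \cite[Section 7.7]{DM}, for large $n$ we are in one of the following three cases. In each we find a CL set of parameter greater than one that contains no star.

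\textbf{Case 1: $G$ lies in one of the groups listed in Section~\ref{sec:two}.} By \eqref{density}, $L^\epsilon$ has parameter $(\frac12+o(1))n$ and contains at most four stars. Removing a star from a CL set leaves a CL set, so we remove stars until none is left.

\textbf{Case 2: the socle is $\psl(d,q)$ with $d\geq3$.} We may take $\Omega$ to be the point set of $\PG(d-1,q)$. For hyperplanes $\pi$ and $\pi'$, the indicator function of $\{g:g\pi=\pi'\}$ is an affine function of $|g\pi\cap\pi'|$. So, for distinct hyperplanes $\pi_1,\pi_2$, the set $\{g:g\pi\in\{\pi_1,\pi_2\}\}$ is a CL set of parameter $2$. The elements of $G_{a\to b}$ map $\pi$ to every hyperplane through $b$, or to every hyperplane missing $b$. There are at least three of each, so our set contains no star.

\textbf{Case 3: $G$ is affine of degree $p^d$, with $p$ prime.} If $d\geq2$, then \cite[Theorem 5.1]{DMP} gives a CL set of parameter $p^{d-1}$, and the proof there shows that it contains no star. If $d=1$, then $G$ consists of all maps $z\mapsto\alpha z+\beta$. By \cite[Lemma 3.1]{DMP}, choosing one $\beta$ for each $\alpha$ gives a CL set. So the maps with $\alpha\neq1$ and $\beta\in\{0,1\}$, together with those with $\alpha=1$ and $\beta\in\{2,3\}$, form a CL set of parameter $2$. On $G_{a\to b}$ we have $\beta=b-\alpha a$, so for $p\geq5$ this set contains no star.
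\end{proof}

\section{Future Research}

Theorem~\ref{class} does not cover $\psu(3,q)$ when $3$ divides $q+1$. In that group the point stabilizer has three orbits on the non-trivial characters of $U/Z$, so Lemma~\ref{tests} does not apply. A positive answer to the next question would remove the extra hypothesis from Theorem~\ref{main}.

\begin{question}
Is every CL set of $\psu(3,2^k)$ canonical when $k$ is odd and large?
\end{question}

Our estimates say nothing about small fields.

\begin{question}
Does Theorem~\ref{class} hold for all $q\geq8$?
\end{question}

The Ree groups also act on the rational points of a curve with no other places of small degree. However, we have no analogue of Lemma~\ref{module} or Lemma~\ref{flat} for them.

\begin{question}
For large $q$, is every non-canonical CL set of ${}^2G_2(q)$ a two-graph set?
\end{question}

Finally, Example~\ref{frac} depends on special features of $\PG(2,4)$.

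\begin{question}
Are there infinitely many $2$-transitive groups with a CL set whose parameter is not an integer?
\end{question}

\end{document}
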